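# Constrained-degree percolation: supercritical sharpness and planar continuity without FKG

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky and Silva proved that the subcritical phase of constrained-degree percolation is sharp. We prove that the supercritical phase is sharp in every dimension: the model percolates in slabs, large clusters are locally unique, and finite clusters have exponential radius tails and surface-order volume tails. On $\mathbb Z^2$ we prove that there is no infinite cluster at the critical time. The model violates the FKG inequality. Our main tool is a substitute for it, valid for Markov fields with a Poincaré inequality and a vacant state. We also prove that the transition is nontrivial for every constraint $\kappa\ge3$ in all large dimensions.

## 1. Introduction

Fix $d\ge2$ and $3\le\kappa\le2d$. Give the edges of $\mathbb Z^d$ independent uniform times $U_e\in[0,1]$. At time $U_e$, the edge $e$ opens if both its endpoints have fewer than $\kappa$ open edges. Otherwise it stays closed forever. This is *constrained-degree percolation* (CDP).

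Let $\omega_p$ be the set of edges open at time $p$, let $\mathbb P_p$ be its law, and let $C_0$ be the cluster of the origin. Put $\theta(p)=\mathbb P_p(|C_0|=\infty)$ and $p_c=\sup\{p\in[0,1]:\theta(p)=0\}$. For $\kappa=2d$ this is Bernoulli percolation. For $\kappa<2d$ the model has infinite-range dependence, is not insertion tolerant, and is not positively associated.

Write $\Lambda_n(x)=x+\{-n,\dots,n\}^d$, $\Lambda_n=\Lambda_n(0)$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. Distances between vertices are in the sup norm. Let $\mathcal U(r,n)$ be the event that any two vertices of $\Lambda_r$ that are connected to $\partial\Lambda_n$ are connected to each other in $\Lambda_n$.

### Previous results

- De Lima, Sanchis, dos Santos, Sidoravicius and Teodoro [LSSST] proved $1/2<p_c<1$ for $(d,\kappa)=(2,3)$.
- Hartarsky and de Lima [HL] proved $p_c\le1.7/d$ for $10\le\kappa<2d$, and $p_c<1$ for finitely many further pairs. It is conjectured that $p_c<1$ whenever $\kappa\ge3$ (see [HS]).
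- Arcanjo, Pereira, dos Santos, Silva and Ticse [APSST] proved that for every $p<1$ there is almost surely at most one infinite cluster, and that $\theta$ is continuous on $(p_c,1)$.
- Hartarsky and Silva [HS] proved exponential decay for all $p<p_c$.

For Bernoulli percolation, supercritical sharpness is due to Grimmett and Marstrand [GM], together with [CCN, KZ]. Their proof and the recent proof on transitive graphs [DERST] both use FKG. So does the general planar continuity criterion of [B]. The recent proof of $\theta(p_c)=0$ for Bernoulli percolation in all dimensions rests on an exact correlation inequality (see [Go]), whose proof uses monotonicity that CDP lacks. Planar results without FKG include a perturbative box-crossing theorem [BG] and the phase transition for Gaussian fields [MRV].

### New results

**Theorem A (supercritical sharpness).** Let $d\ge2$, $3\le\kappa\le 2d$ and $p_c<p<1$. There are $c,C>0$ such that for all large $n$:

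1. $\mathbb P_p(0\leftrightarrow\partial\Lambda_n,\ |C_0|<\infty)\le e^{-cn}$.
2. $\exp(-Cn^{(d-1)/d})\le\mathbb P_p(n\le|C_0|<\infty)\le\exp(-cn^{(d-1)/d})$.
3. $\mathbb P_p(\Lambda_n\leftrightarrow\infty,\ \mathcal U(n,2n))\ge1-e^{-cn}$.
4. Almost surely, $\omega_p$ contains an infinite path in the slab $\mathbb Z^2\times\{-n,\dots,n\}^{d-2}$.

**Theorem B (continuity in the plane).** For $d=2$ and $\kappa=3$ we have $\theta(p_c)=0$. Consequently $\theta$ is continuous on $[0,1)$.

Both theorems rest on the following inequality. It involves no change of $p$, so it can be used at $p_c$.

**Theorem C (weak FKG inequality).** For $p\in(0,1)$ and $a>0$ there is $b=b(a,p,d)>0$ such that all decreasing events $D,D'$ satisfy
$$\mathbb P_p(D)\ge a,\quad\mathbb P_p(D')\ge a\quad\Longrightarrow\quad\mathbb P_p(D\cap D')\ge b .$$

The analogue for increasing events is false when $\kappa<2d$, since $\kappa+1$ edges at one vertex cannot all be open.

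**Theorem D (nontriviality).** There is $d_0$ such that $p_c\le1/d$ for all $d\ge d_0$ and all $\kappa\ge3$. In particular, the conjecture $p_c<1$ holds for all but finitely many pairs $(d,\kappa)$.

We do not settle the remaining pairs, the behaviour at $p=1$, or continuity at $p_c$ for $d\ge3$.

**Method.** The *opening times* of the open edges form a finite-range Markov field. A refinement of the switching paths of [HS] gives this field a Poincaré inequality (§2). It follows that conditioning on a suitable sparse grid barely changes the probability of a given event. This conditioning makes the cells of the grid independent, which leads to Theorem C (§3). In §4 we compare CDP with a finite-range model with independent sprinkling. Sections 5–8 prove Theorems A and B. Section 9 proves Theorem D and is independent of the rest.

The only results on CDP that we import are those of [LSSST] and [APSST] stated above.

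## 2. The field of opening times

Fix $p\in(0,1)$. Independent clocks $X_e\in(0,1)\cup\{\infty\}$ are *admissible* if $\mathbb P(X_e=\infty)=1-p$ and the law of $X_e$ has density at most $2d$ on $(0,1)$. The law may depend on $e$. Run the constrained dynamics with these clocks, where edges with infinite clock never attempt to open.

Let $\omega$ be the final set of open edges. Put $\sigma_e=X_e$ for $e\in\omega$ and $\sigma_e=\infty$ otherwise. We recover $\omega_p$ by taking $X_e=U_e/p$ if $U_e<p$, and $X_e=\infty$ otherwise. Constants in this section depend only on $p$ and $d$.

Two edges are *adjacent* if they share a vertex, and distances between edges refer to this adjacency. A *decreasing chain* is a sequence of successively adjacent edges with finite, strictly decreasing clocks. A union bound gives
$$\mathbb P(\text{a decreasing chain of length }\ell\text{ starts at }e)\le(8d^2)^\ell/\ell! .\tag{1}$$
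The value $\sigma_e$ is unchanged by removing edges that lie on no decreasing chain starting at $e$. Thus, on any fixed finite set, the process in a large box almost surely agrees eventually with the process on $\mathbb Z^d$.

In §§2–4 we therefore work on a finite subgraph of $\mathbb Z^d$, with constants independent of the subgraph. The resulting inequalities for local events pass to $\mathbb Z^d$.

An edge set is *feasible* if all its degrees are at most $\kappa$. A configuration $s=(s_e)$ is feasible if $\{e:s_e<\infty\}$ is. Let $T_v(s)$ be the $\kappa$-th smallest value of $s$ at the vertex $v$, with $T_v(s)=\infty$ if fewer than $\kappa$ values are finite. For $e=uv$ put $\tau_e(s)=\min(T_u(s),T_v(s))$.

**Lemma 1.** Let $\lambda_e$ be the law of $X_e$ restricted to $(0,1)$, plus a unit mass at $\infty$. With respect to $\bigotimes_e\lambda_e$, the field $\sigma$ has density
$$\mathbf 1\{s\text{ feasible}\}\prod_{e:\,s_e=\infty}\mathbb P\big(X_e\ge\tau_e(s)\big).$$
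Given $\sigma$, the clocks of the closed edges are independent, with densities at most $2d/(1-p)$ on $(0,1)$.

*Proof.* Finite clocks are almost surely distinct. For feasible $s$, we claim that $\sigma=s$ if and only if
$$X_e=s_e\ \text{ when }s_e<\infty,\qquad X_e\ge\tau_e(s)\ \text{ when }s_e=\infty.\tag{2}$$
Necessity is clear. For sufficiency, treat the finite clocks in increasing order, and suppose that the edges open just before time $X_e$ are $\{g:s_g<X_e\}$. If $s_e<\infty$, feasibility shows that $e$ opens. If $s_e=\infty$, then (2) shows that an endpoint of $e$ already has degree $\kappa$. This proves the claim.

For fixed $s$, condition (2) constrains each clock separately, and $\mathbb P(X_e\ge\tau_e(s))\ge1-p$. Both assertions follow. ∎

**Lemma 2.** Let $K=2p^{-1}(1-p)^{-4d}$ and let $\eta\subset\Gamma$ be edge sets. Whenever $(\omega\setminus\Gamma)\cup\eta$ is feasible,
$$\mathbb P(\omega\cap\Gamma=\eta\mid\sigma\text{ off }\Gamma)\ge K^{-|\Gamma|}.$$

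*Proof.* At most $4d|\Gamma|$ factors of the product in Lemma 1 depend on $s|_\Gamma$, and each lies in $[1-p,1]$. After the other factors cancel, the pattern $\eta$ has weight at least $p^{|\Gamma|}(1-p)^{4d|\Gamma|}$. The total weight is at most $2^{|\Gamma|}$. ∎

Write $\sigma\setminus\Gamma$ for $\sigma$ with the values on $\Gamma$ replaced by $\infty$. The empty pattern is always feasible, so
$$\mathbb E\,\varphi(\sigma\setminus\Gamma)\le K^{|\Gamma|}\,\mathbb E\,\varphi(\sigma)\qquad\text{for all }\varphi\ge0.\tag{3}$$
Also, if every feasible $\omega\in A$ can be turned into a feasible $\omega'\in A'$ by changing only edges of a fixed set $\Gamma$, then
$$\mathbb P(A')\ge K^{-|\Gamma|}\,\mathbb P(A).\tag{4}$$

### Changing one clock

Let $\sigma^{e,-}$ and $\omega^{e,-}$ be the outcome when $X_e$ is replaced by $\infty$. Let $\omega^{e,+}$ be the outcome when $X_e$ is replaced by $0$. These do not depend on $X_e$, and
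$$\omega=\omega^{e,+}\ \text{ if }X_e<\tau_e(\sigma^{e,-}),\qquad\sigma=\sigma^{e,-}\ \text{ otherwise.}\tag{5}$$
Indeed, the inequality in (5) is the condition for $e$ to open. If $e$ opens, lowering its clock to $0$ preserves (2). A failed attempt has no effect.

The next lemma is a version of the switching-path lemma of [HS].

**Lemma 3.** The set $\omega^{e,+}\triangle\,\omega^{e,-}$ consists of $e$ and two edge-disjoint trails, possibly empty, starting at the endpoints of $e$. Along each trail the clocks increase, and the edges belong alternately to $\omega^{e,-}$ and $\omega^{e,+}$.

*Proof.* Run both processes together. At time $0$, place a token of sign $+$ at each endpoint of $e$. We maintain the following property: the degree of a vertex in the $+$ process minus its degree in the $-$ process is the sum of the signs of its tokens.

Suppose a later edge opens in the $+$ process only. One of its endpoints is saturated in the $-$ process but not in the $+$ process, and so carries a $-$ token. Move that token across the edge and reverse its sign. This preserves the property. The other case is symmetric. The two tokens trace the required trails. ∎

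Call this pair of trails $\gamma_e$. For a possible value $\gamma$, let $|\gamma|$ be its total length, and let $\Gamma=\Gamma(e,\gamma)$ consist of $e$ and the edges of $\gamma$. Put
$$w(\ell)=\frac{(2d/(1-p))^{\lfloor\ell/4\rfloor}}{\lfloor\ell/4\rfloor!}.$$
The longer trail has at least $\lfloor|\gamma|/4\rfloor$ specified edges that are closed in $\omega^{e,+}$ and whose clocks are finite and increasing. The same holds for $\omega^{e,-}$. Apply the second part of Lemma 1 to the graph, and then to the graph without $e$. This gives
$$\mathbb P(e\in\omega,\ \gamma_e=\gamma\mid\sigma)\le w(|\gamma|),\qquad\mathbb P(\gamma_e=\gamma\mid\sigma^{e,-})\le w(|\gamma|).\tag{6}$$
The point is that these superexponential bounds hold *conditionally on the whole field*.

**Proposition 4.** For all bounded $f$,
$$\operatorname{Var}f(\sigma)\le C\sum_g\mathbb E\operatorname{Var}\big(f(\sigma)\mid\sigma\text{ off }g\big).\tag{7}$$
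For all functions $f$ of the edge set,
$$\sum_e\mathbb E\big|f(\omega^{e,+})-f(\omega^{e,-})\big|\le C\sum_g\mathbb E\big|f(\omega)-f(\omega\setminus g)\big|.\tag{8}$$

*Proof.* For $j\in\{1,2\}$ put $I_j(\Gamma)=\mathbb E|f(\sigma)-f(\sigma\setminus\Gamma)|^j$. Removing the edges of $\Gamma$ one at a time and using (3) gives
$$I_j(\Gamma)\le|\Gamma|K^{|\Gamma|}\sum_{g\in\Gamma}I_j(g).$$
For fixed $g$, at most $C^{\ell+1}$ pairs $(e,\gamma)$ satisfy $|\gamma|=\ell$ and $g\in\Gamma(e,\gamma)$. Since $w$ decays superexponentially,
$$\sum_{e,\gamma}w(|\gamma|)K^{|\Gamma|}I_j(\Gamma)\le C\sum_gI_j(g).\tag{9}$$

The Efron–Stein inequality for the independent clocks gives
$$\operatorname{Var}f(\sigma)\le\sum_e\mathbb E\big(f(\sigma)-f(\sigma^{e,-})\big)^2.$$
The difference vanishes unless $e\in\omega$. On $\{e\in\omega,\gamma_e=\gamma\}$ we have $\sigma\setminus\Gamma=\sigma^{e,-}\setminus\Gamma$, and we compare both terms with the value of $f$ there. The law of $\sigma^{e,-}$ is that of $\sigma$ given $X_e=\infty$, so it is at most $(1-p)^{-1}$ times the law of $\sigma$. By (6) and (9),
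$$\operatorname{Var}f(\sigma)\le\frac4{1-p}\sum_{e,\gamma}w(|\gamma|)I_2(\Gamma)\le C\sum_gI_2(g).$$
Given $\sigma$ off $g$, the value $f(\sigma\setminus g)$ is taken with probability at least $1/K$. Hence $I_2(g)\le(1+K)\,\mathbb E\operatorname{Var}(f\mid\sigma\text{ off }g)$, which proves (7).

For (8), let $M_\Gamma(\zeta)$ be the maximum of $|f(\zeta\cup\eta)-f(\zeta)|$ over $\eta\subset\Gamma$ with $\zeta\cup\eta$ feasible. On $\{\gamma_e=\gamma\}$,
$$|f(\omega^{e,+})-f(\omega^{e,-})|\le2M_\Gamma(\omega^{e,-}\setminus\Gamma).$$
Lemma 2 gives $\mathbb E M_\Gamma(\omega\setminus\Gamma)\le K^{|\Gamma|}I_1(\Gamma)$. By (6), the left side of (8) is therefore at most $\frac2{1-p}\sum_{e,\gamma}w(|\gamma|)K^{|\Gamma|}I_1(\Gamma)$. Now apply (9). ∎

## 3. A weak FKG inequality

We prove a general statement.

**Theorem 5.** Let $\sigma$ be a random field indexed by a finite set of edges of $\mathbb Z^d$, with values in a standard Borel space containing a distinguished point $\infty$. Assume:

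- **(M)** Its density with respect to some product measure is a product of factors, each depending on a set of edges of diameter at most $\rho$.
- **(V)** $\mathbb P(\sigma\equiv\infty\text{ on }\Gamma\mid\sigma\text{ off }\Gamma)\ge K^{-|\Gamma|}$ for all $\Gamma$.
- **(P)** The Poincaré inequality (7) holds with constant $C_P$.

For each $a>0$ there is $b=b(a,d,\rho,K,C_P)>0$ with the following property. If $D,D'$ have probability at least $a$ and are stable under replacing coordinates by $\infty$, then $\mathbb P(D\cap D')\ge b$.

*Proof.* Norms are in $L^2$, and $c,C$ depend only on $d,\rho,C_P$. Let $\Pi_e$ be conditional expectation given $\sigma$ off $e$. By (M), the restrictions of $\sigma$ to sets at mutual distance greater than $\rho$ are independent given the remaining coordinates. In particular, the orthogonal projections $\Pi_e$ and $\Pi_g$ commute when $\operatorname{dist}(e,g)>\rho$.

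Let $\Delta$ be the number of edges of $\mathbb Z^d$ within distance $\rho$ of a given edge. Colour the edges with $\Delta$ colours so that distinct edges of the same colour are at distance greater than $\rho$. Let $\Pi^j$ be the product of the $\Pi_e$ of colour $j$.

**Step 1: every centred $f$ satisfies**
$$\|f\|\le C\sum_{j}\|f-\Pi^jf\|.\tag{10}$$
We use the argument for the "detectability lemma" in [AAV]. List the edges $e_1,\dots,e_N$ colour by colour. Put $f_0=f$ and $f_k=\Pi_{e_k}f_{k-1}$, so that $f_N=\Pi^\Delta\cdots\Pi^1f$.

Fix $i$. The quantity $\|(I-\Pi_{e_i})f_k\|$ vanishes at $k=i$. At a later step $k$, it does not increase if $\operatorname{dist}(e_k,e_i)>\rho$. Otherwise it increases by at most $\|f_k-f_{k-1}\|$. By Cauchy–Schwarz and Pythagoras,
$$\sum_i\|(I-\Pi_{e_i})f_N\|^2\le\Delta^2\sum_k\|f_k-f_{k-1}\|^2=\Delta^2\big(\|f\|^2-\|f_N\|^2\big).$$
Applying (P) to $f_N$ gives $\|f_N\|\le(1-c)\|f\|$. Since
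$$f-f_N=\sum_j\Pi^\Delta\cdots\Pi^{j+1}(f-\Pi^jf),$$
inequality (10) follows.

**Step 2: if each edge lies in at most $k$ of the sets $S_1,\dots,S_L$, then**
$$\sum_{i=1}^L\operatorname{Var}\mathbb E[f\mid\sigma|_{S_i}]\le Ck\operatorname{Var}f.\tag{11}$$
In the terminology of Galicza and Pete [GP], there is no sparse reconstruction.

Take $f$ centred. Put $h_i=\mathbb E[f\mid\sigma|_{S_i}]$, $H=\sum_ih_i$, and $V=\sum_i\|h_i\|^2=\langle f,H\rangle$. Fix a colour $j$. For a set $T$ of edges of this colour, let
$$Q_T=\prod_{e\in T}(I-\Pi_e)\prod_{e\notin T\text{ of colour }j}\Pi_e.$$
These are mutually orthogonal projections, and $\sum_{T\ne\varnothing}Q_T=I-\Pi^j$.

We have $Q_Th_i=0$ unless $T\subset S_i$. For $T\neq\varnothing$ this leaves at most $k$ indices $i$, so $\|Q_TH\|^2\le k\sum_i\|Q_Th_i\|^2$. Summing over $T$ gives $\|H-\Pi^jH\|^2\le kV$. By (10),
$$V\le\|f\|\,\|H\|\le C\|f\|\sqrt{kV},$$
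which proves (11).

**Step 3: an inequality for product spaces.** Let $Y_1,\dots,Y_n$ be independent, each taking a distinguished value $\bot$ with probability at least $\beta\in(0,1)$. We claim that there is $q=q(\beta)$ such that
$$\mathbb P(D\cap D')\ge\big(\mathbb P(D)\mathbb P(D')\big)^q\tag{12}$$
for all events stable under replacing coordinates by $\bot$.

First consider one coordinate, and functions $f,h\ge0$ that are both maximal at $\bot$. We show that
$$\mathbb E[(fh)^q]\ge(\mathbb Ef\,\mathbb Eh)^q.\tag{13}$$
We may assume $f(\bot)=h(\bot)=1$. Write the law as $\beta\delta_\bot+(1-\beta)\mu$. Put $s=\mu(1-f)+\mu(1-h)$ and $u=qs$. Since $fh\ge(f+h-1)_+$, Jensen's inequality gives, for $q\ge 1$,
$$\mathbb E[(fh)^q]\ge\beta+(1-\beta)(1-s)_+^q,\qquad\text{while}\qquad(\mathbb Ef\,\mathbb Eh)^q\le e^{-(1-\beta)u}.$$
This proves (13) when $u\ge u_0:=\log(1/\beta)/(1-\beta)$.

Now let $u\le u_0$ and $q\ge2u_0$. Then $s\le1/2$, so $(1-s)^q\ge e^{-u-u^2/q}$. Therefore
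$$\mathbb E[(fh)^q]\ge e^{-(1-\beta)u+\psi(u)-u^2/q},\qquad\psi(u)=\log\big(\beta e^{(1-\beta)u}+(1-\beta)e^{-\beta u}\big).$$
We have $\psi(0)=\psi'(0)=0$ and $\psi''>0$, so $\psi(u)\ge c_\beta u^2$ on $[0,u_0]$. Taking also $q\ge1/c_\beta$ proves (13).

By (13), the sequence $\big(\mathbb P(D\mid Y_1,\dots,Y_k)\,\mathbb P(D'\mid Y_1,\dots,Y_k)\big)^q$ is a submartingale in $k$. This gives (12).

**Step 4: conclusion.** For $i\in\{1,\dots,L\}$, let $S_i$ be the set of edges having an endpoint with some coordinate in $\{i,\dots,i+\rho\}$ modulo $L$. Each edge lies in at most $d(\rho+2)$ of these grids. By (11), some $i$ satisfies
$$\operatorname{Var}\mathbb P(D\mid\sigma|_{S_i})+\operatorname{Var}\mathbb P(D'\mid\sigma|_{S_i})\le C/L.$$
Take $L\ge8C/a^2$. By Chebyshev's inequality, with probability at least $1/2$ both conditional probabilities are at least $a/2$.

The complement of $S_i$ splits into cells of at most $dL^d$ edges, at mutual distance greater than $\rho$. Given $\sigma|_{S_i}$, the cells are independent by (M). By (V), each is identically $\infty$ with conditional probability at least $\beta=\frac12K^{-dL^d}$. Applying (12) conditionally gives $\mathbb P(D\cap D')\ge\frac12(a^2/4)^q$. ∎

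**Proof of Theorem C.** Lemmas 1 and 2 and Proposition 4 give (M) with $\rho=2$, (V) and (P). This proves the theorem for local events.

A general decreasing event contains a compact set of at least half its probability. The downward closure of that set is compact, lies in the event, and is a decreasing intersection of local decreasing events. The general case follows by taking limits. ∎

Iterating Theorem C and taking complements gives the form we use.

**Corollary 6 (square-root trick).** Given $p\in(0,1)$, $k$ and $\delta>0$, there is $\delta'\in(0,\delta]$ such that increasing events $A_1,\dots,A_k$ with $\mathbb P_p(\bigcup_i A_i)>1-\delta'$ satisfy $\max_i\mathbb P_p(A_i)>1-\delta$.

## 4. Two comparisons

Let $\xi_\varepsilon$ denote Bernoulli bond percolation of parameter $\varepsilon$, independent of everything else. The interpolations below are in the spirit of [AG] and [DGRS].

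**Lemma 7.** For $p,\varepsilon\in(0,1)$ there are $R<\infty$ and admissible clocks with outcome $\tilde\omega$ such that:

- the states of the edges at any vertex $y$ depend only on the clocks in $\Lambda_R(y)$;
- every increasing local $f$ satisfies $\mathbb Ef(\omega_p)\le\mathbb Ef(\tilde\omega\cup\xi_\varepsilon)$ and $\mathbb Ef(\tilde\omega)\le\mathbb Ef(\omega_p\cup\xi_\varepsilon)$.

*Proof.* Take a proper edge colouring $\chi$ of $\mathbb Z^d$ with colours $0,\dots,2d-1$. Divide $(0,1)$ into $2dm$ consecutive equal intervals $J_0,J_1,\dots$. Let $\tilde\nu_e$ have mass $1-p$ at $\infty$, and mass $p$ spread uniformly over the $J_k$ with $k\equiv\chi(e)\pmod{2d}$.

Finite clocks of adjacent edges now lie in different intervals. Decreasing chains therefore have length at most $R=2dm$, which gives the first property.

Let $\nu$ be the clock law for $\omega_p$. The distribution functions of $\nu$ and $\tilde\nu_e$ differ by at most $1/m$. Let $\omega$ be generated by the admissible laws $(1-t)\nu+t\tilde\nu_e$, and put $F(t,s)=\mathbb Ef(\omega\cup\xi_s)$. Write $\nabla_gf(\zeta)=f(\zeta\cup g)-f(\zeta\setminus g)\ge0$. By Lemma 2,
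$$\partial_sF=\sum_g\mathbb E\big[\mathbf 1_{g\notin\omega}\nabla_gf(\omega\cup\xi_s)\big]\ge K^{-1}\sum_g\mathbb E\,\nabla_gf(\omega\cup\xi_s).$$
By (5), and by (8) applied for each fixed $\xi_s$,
$$|\partial_tF|\le\frac1m\sum_e\mathbb E\big|f(\omega^{e,+}\cup\xi_s)-f(\omega^{e,-}\cup\xi_s)\big|\le\frac Cm\sum_g\mathbb E\,\nabla_gf(\omega\cup\xi_s).$$
Take $m\ge CK/\varepsilon$. Then $F$ is nondecreasing along the segment from $(0,0)$ to $(1,\varepsilon)$, and along the segment from $(1,0)$ to $(0,\varepsilon)$. ∎

Sprinkling can violate the degree constraint. For connection events it can nevertheless be absorbed by increasing $p$.

**Lemma 8.** For $0<p<p'<1$ there is $\varepsilon>0$ such that, for all finite $A,B,D\subset\mathbb Z^d$,
$$\mathbb P(A\leftrightarrow B\text{ in }D\text{ for }\omega_p\cup\xi_\varepsilon)\le\mathbb P_{p'}(A\leftrightarrow B\text{ in }D).$$

*Proof.* Let $F(t,s)$ be the probability of the connection for $\omega_t\cup\xi_s$. On a finite graph this is a polynomial. Let $P_g$ be the event that $g\notin\omega_t$ and $g$ is pivotal for the connection in $\omega_t\cup\xi_s$. Then $\partial_sF=\sum_g\mathbb P(P_g)$.

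Let $P_g'\subset P_g$ require also that both endpoints of $g$ have degree less than $\kappa$ in $\omega_t$. Such an edge has not yet attempted to open, and it opens at rate $1/(1-t)$. Hence
$$\partial_tF=\frac{1-s}{1-t}\sum_g\mathbb P(P'_g).$$

On $P_g$, choose a simple path from $A$ to $B$ in $D$ using edges of $\omega_t\cup\xi_s\cup\{g\}$. It passes through $g$. Delete from $\omega_t$ all edges adjacent to $g$ that are not on this path. Then $g$ is still pivotal, and its endpoints have degree at most one in $\omega_t$. Applying (4) conditionally on $\xi_s$ gives $\mathbb P(P'_g)\ge K^{-4d}\mathbb P(P_g)$.

The constant $K=K(t)$ is bounded on $[p,p']$. So $\partial_tF\ge c\,\partial_sF$ for $t\in[p,p']$ and $s\le1/2$. Take $\varepsilon=\min(1/2,c(p'-p))$ and integrate from $(p,\varepsilon)$ to $(p',0)$. ∎

## 5. Coarse graining

We now return to $\mathbb Z^d$. For $p<1$, uniqueness of the infinite cluster [APSST] implies
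$$\lim_{n\to\infty}\mathbb P_p(\mathcal U(r,n))=1\qquad\text{for each fixed }r.\tag{14}$$

A *facet* of $\Lambda_n$ is obtained by fixing one coordinate to be $n$ or $-n$, and restricting each other coordinate to $[0,n]$ or to $[-n,0]$.

**Lemma 9.** Let $p<1$, $\theta(p)>0$ and $\delta>0$. There is $r$ such that, for all large $n$, every facet $F$ of $\Lambda_n$ and every $S\subset\Lambda_r$ with $|S|\ge r$,
$$\mathbb P_p(S\leftrightarrow F\text{ in }\Lambda_n)>1-\delta.$$

*Proof.* The indicators of $\{x\leftrightarrow\infty\}$ form a factor of an i.i.d. field, so their covariances tend to zero with distance. By Chebyshev's inequality, $\mathbb P_p(S\leftrightarrow\infty)\to1$ uniformly as $|S|\to\infty$.

The facets cover $\partial\Lambda_n$ and are permuted transitively by lattice symmetries. By Corollary 6, for large $r$ and all $n>r$, each event $\{\Lambda_r\leftrightarrow F\text{ in }\Lambda_n\}$ has probability greater than $1-\delta/3$. Intersect this event with $\{S\leftrightarrow\infty\}$ and $\mathcal U(r,n)$, and use (14). ∎

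The next proposition uses dynamic renormalisation [GM], without seeds as in [MT].

**Proposition 10.** Let $p_c<p<1$ and $q<1$. There is $n$ such that, for every finite subgraph $H$ of $\mathbb Z^d$ and all vertices $u,v$ of $H$,
$$\mathbb P_p\Big(\Lambda_n(nu)\leftrightarrow\Lambda_n(nv)\text{ in }\bigcup_{w\in H}\Lambda_{3n}(nw)\Big)\ge\mathbf P_{H,q}(u\leftrightarrow v),$$
where $\mathbf P_{H,q}$ is Bernoulli bond percolation on $H$ with parameter $q$.

*Proof.* **Reduction.** Fix $p_0\in(p_c,p)$. Take $\varepsilon$ from Lemma 8 for $(p_0,p)$, and take $\tilde\omega,R$ from Lemma 7 for $(p_0,\varepsilon/3)$. Put $\eta=\tilde\omega\cup\xi_{\varepsilon/3}$. Then $\eta$ dominates $\omega_{p_0}$. It is a function of independent edge labels, and its states at a vertex $y$ depend only on the labels in $\Lambda_R(y)$.

For each edge $h=ww'$ of $H$, take an independent Bernoulli percolation $\xi^h$ on the edges contained in $\Lambda_{3n}(nw)$ or in $\Lambda_{3n}(nw')$. Give it parameter $\varepsilon'=\varepsilon/(6d\cdot7^d)$. The union of these layers is dominated by $\xi_{\varepsilon/3}$. By Lemma 7, $\eta\cup\bigcup_h\xi^h$ is dominated by $\omega_{p_0}\cup\xi_\varepsilon$. By Lemma 8, it suffices to prove the bound for $\eta\cup\bigcup_h\xi^h$.

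**Constants.** With $K=K(p_0)$, choose $k$ and then $\delta>0$ so that
$$\big(1-(\varepsilon')^{2dR}\big)^{k/|\Lambda_{4R}|}+(2K)^{2dk}\delta\le1-q.\tag{15}$$
Take $r$ and $n\ge\max(r,2R)$ from Lemma 9 for $(p_0,\delta)$.

**Exploration.** Start with $\mathcal C=\Lambda_n(nu)$, and declare $u$ reached. Throughout, $\mathcal C$ is connected in $\mathbb Z^d$ and meets $\Lambda_n(nw)$ for each reached $w$. All choices follow fixed deterministic rules.

While possible, choose an untested edge $h=ww'$ of $H$ with $w$ reached and $w'$ not reached, and choose $x\in\mathcal C\cap\Lambda_n(nw)$. There is a facet $F$ of $\Lambda_n(x)$ contained in $\Lambda_n(nw')$: take normal direction $w'-w$, and transverse signs opposite to those of $x-nw$.

Add to $\mathcal C$ all vertices joined to it by an $(\eta\cup\xi^h)$-open path in $\Lambda_{2n}(x)\subset\Lambda_{3n}(nw)$. The test *succeeds*, and $w'$ becomes reached, if the new set meets $F$.

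We show that each test succeeds with conditional probability at least $q$. The reached set then dominates the $\mathbf P_{H,q}$-cluster of $u$, which proves the proposition.

**One test.** Fix the history, meaning the sequence of sets $\mathcal C$ so far. We may assume $F\cap\mathcal C=\varnothing$. Let $\mathcal C^+$ be the $2R$-neighbourhood of $\mathcal C$. Call an edge *inner* if both its endpoints are in $\mathcal C^+$, and *outer* otherwise. Let $Z$ be the set of vertices of $\mathcal C^+$ joined to $F$ in $\Lambda_n(x)$ by a path, possibly trivial, of $\eta$-open outer edges.

The history is determined by the layers already used and the labels within distance $R$ of $\mathcal C$. The outer edges depend on different labels. So the conditional law of $Z$ equals its unconditional law for the deterministic set $\mathcal C$.

We estimate this unconditional law. Since $\mathcal C$ is connected and contains $x$, it has at least $r$ vertices in $\Lambda_r(x)$. By Lemma 9 and domination, $\eta$ connects $\mathcal C$ to $F$ in $\Lambda_n(x)$ with probability at least $1-\delta$. Any such path, followed from $F$, uses an inner edge, and its first inner edge starts in $Z$. Closing the inner edges at $Z$ thus destroys the connection and leaves $Z$ unchanged. By Lemma 2,
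$$\mathbb P(|Z|\le k)\le(2K)^{2dk}\delta.$$

If $|Z|>k$, select at least $k/|\Lambda_{4R}|$ points $z\in Z$ whose boxes $\Lambda_{2R}(z)$ are disjoint. Each box lies in $\Lambda_{2n}(x)$ and contains a lattice path of length at most $2dR$ from $z$ to $\mathcal C$. These paths are open in the unused layer $\xi^h$ independently, each with probability at least $(\varepsilon')^{2dR}$. One open path makes the test succeed. By (15), the failure probability is at most $1-q$. ∎

## 6. Local uniqueness for $d\ge3$

**Proposition 11.** If $p_c<p<1$, then $\mathbb P_p(\mathcal U(2N,4N))\to1$ as $N\to\infty$.

We treat $d\ge3$ here and $d=2$ in §7. The argument adapts the layer-by-layer method of [G, §7.4]. The layers have logarithmic width, which is wide enough to decouple them and narrow enough for surgery.

*Proof for $d\ge3$.* For Bernoulli percolation in a planar square, the probability that two given vertices are disconnected tends to zero as $q\to1$, uniformly in the square and the vertices. This is Peierls' argument: a minimal separating cut of $k$ edges is a dual path or circuit within distance $2k$ of one of the two vertices.

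Since $d\ge3$, every vertex of $\partial\Lambda_M$ can be moved to $(M,\dots,M)$ in at most $d$ coordinate changes, each within a planar square contained in $\partial\Lambda_M$. Proposition 10, with $q$ close to $1$, thus gives $n$ such that for all $M$ and all $u,u'\in\partial\Lambda_M$,
$$\mathbb P_p\big(\Lambda_n(nu)\leftrightarrow\Lambda_n(nu')\text{ in }\{x:|\,\|x\|_\infty-nM|\le3n\}\big)\ge\tfrac12.\tag{16}$$

Fix $\alpha>0$ with $14d\alpha\log K<1/2$. Let $N$ be large, and put
$$W=\lceil\alpha\log N\rceil,\qquad J=\lfloor N/(4W)\rfloor,\qquad r_j=2N+4jW.$$
Let $E_j$ be the set of edges meeting $\Lambda_{r_j}$. Fix $y,y'\in\Lambda_{2N}$. Let $A_j$ be the event that $y,y'$ lie in distinct clusters of $\omega_p\cap E_j$, both of which leave $\Lambda_{r_j}$. These events decrease in $j$. If $y,y'$ witness the failure of $\mathcal U(2N,4N)$, then $A_J$ occurs.

Fix $j<J$, and choose $M$ with $r_j+2W\le nM<r_j+2W+n$. On $A_j$, make the following choices as functions of $\omega_p\cap E_j$:

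- vertices $z,z'\in\partial\Lambda_{r_j+1}$, one in each of the two clusters;
- vertices $u,u'\in\partial\Lambda_M$, and lattice paths from $z$ to $nu$ and from $z'$ to $nu'$, of length at most $3W$ and contained in $\Lambda_{nM}\setminus\Lambda_{r_j}$.

Let $B$ be the event in (16) for these $u,u'$.

**Decoupling.** Recompute the state of each edge using only the clocks within distance $\ell=\lfloor W/2\rfloor$ of it. By (1), nothing changes in $\Lambda_{4N}$ except with probability at most
$$\epsilon_N=CN^d(8d^2)^\ell/\ell!,$$
which decays faster than every power of $N$. The recomputed states on $E_j$ are independent of those in the shell of (16). Therefore
$$\mathbb P_p(A_j\cap B)\ge\tfrac12\mathbb P_p(A_j)-3\epsilon_N.$$

**Surgery.** Let $T$ be the set of vertices in the two chosen lattice paths and the boxes $\Lambda_n(nu),\Lambda_n(nu')$. Let $\Gamma$ be the set of edges outside $E_j$ that meet $T$. For large $N$ we have $|T|\le7W$ and $|\Gamma|\le14dW$.

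On $A_j\cap B$ there is a simple path $\pi$ from $z$ to $z'$ in $\Lambda_{r_{j+1}}\setminus\Lambda_{r_j}$, each edge of which is open or has both endpoints in $T$. Replace $\omega_p\cap\Gamma$ by $\pi\cap\Gamma$.

Degrees outside $T$ do not increase. A vertex of $T$ has at most one edge in $E_j$ and at most two in $\pi$, so its new degree is at most $3\le\kappa$. The new configuration is thus feasible, and it lies in $A_j\setminus A_{j+1}$. Applying (4) for each value of $\omega_p\cap E_j$ gives
$$\mathbb P_p(A_j\setminus A_{j+1})\ge K^{-14dW}\,\mathbb P_p(A_j\cap B)\ge N^{-1/2}\,\mathbb P_p(A_j\cap B).$$

Hence $\mathbb P_p(A_{j+1})\le(1-\frac12N^{-1/2})\mathbb P_p(A_j)+3\epsilon_N$, and so
$$\mathbb P_p(A_J)\le e^{-J/(2\sqrt N)}+3J\epsilon_N=o(N^{-2d}).$$
A union bound over $y,y'$ completes the proof. ∎

## 7. The plane

Let $d=2$ and $p<1$, and assume only that $\theta(p)>0$. No sprinkling is used in this section. The construction is that of Duminil-Copin, Sidoravicius and Tassion [DST], with Corollary 6 in place of FKG.

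**Lemma 12.** For each $\delta>0$ there is $r$ such that, for infinitely many $n$,
$$\mathbb P_p\big(\Lambda_r\leftrightarrow\Lambda_r((4n,0))\text{ in }\Lambda_{7n}\big)\ge1-\delta.$$

*Proof.* Take $\delta_1\le\delta/8$ from Corollary 6 for four events and error $\delta/8$. Then take $\delta_0\le\delta_1$ from Corollary 6 for two events and error $\delta_1$. Write $H_n(I)=\{\Lambda_r\leftrightarrow\{n\}\times I\text{ in }\Lambda_n\}$. By Lemma 9, choose $r$ so that $\mathbb P_p(H_n([0,n]))>1-\delta_0$ for all large $n$.

Let $\alpha_n$ be the largest $\alpha\in\{0,\dots,n\}$ with $\mathbb P_p(H_n([\alpha,n]))>1-\delta_1$. By maximality and Corollary 6, also $\mathbb P_p(H_n([0,\alpha_n]))>1-\delta_1$.

Since $\alpha_n\le n$, infinitely many $n$ satisfy $\alpha_{3n}+1\le4(\alpha_n+1)$. Take such an $n>r$, large enough that $\mathbb P_p(\mathcal U(r,n))\ge1-\delta/8$. Cover $\{0,\dots,\alpha_{3n}\}$ by four intervals of $\alpha_n+1$ integers. Corollary 6 gives $y\in\{0,\dots,3n\}$ with
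$$\mathbb P_p\big(H_{3n}([y,y+\alpha_n])\big)>1-\delta/8.$$

Put $x=(2n,y)$. With probability at least $1-\delta/2$, all of the following occur:

- $H_{3n}([y,y+\alpha_n])$;
- in $\Lambda_n(x)$, the box $\Lambda_r(x)$ is connected to $\{3n\}\times[y+\alpha_n,y+n]$ and to $\{3n\}\times[y-n,y-\alpha_n]$;
- the translate of $\mathcal U(r,n)$ by $x$.

The unique cluster of $\Lambda_n(x)$ that crosses from $\Lambda_r(x)$ to the boundary then contains a path joining these two segments. By planarity, every path in the half-plane $\{z:z_1\le3n\}$ from $\Lambda_r$ to $\{3n\}\times[y,y+\alpha_n]$ meets that path. So $\Lambda_r$ is connected to the crossing cluster.

Reflect in the line $\{z:z_1=2n\}$. With probability at least $1-\delta/2$, the box $\Lambda_r((4n,0))$ is connected to the same crossing cluster. All the paths used lie in $\Lambda_{7n}$. ∎

Call an edge $vw$ of $\mathbb Z^2$ *good* if:

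- $\Lambda_r(4nv)\leftrightarrow\Lambda_r(4nw)$ in $\Lambda_{7n}(4nv)\cup\Lambda_{7n}(4nw)$;
- the translates of $\mathcal U(r,n)$ by $4nv$ and $4nw$ occur;
- no decreasing chain of length $n$ starts in $\Lambda_{7n}(4nv)\cup\Lambda_{7n}(4nw)$.

This event depends only on the clocks in $\Lambda_{13n}(4nv)$. The good edges therefore have a range of dependence that does not depend on $n$. By Lemma 12, (14) and (1), we can fix $r,n$ so that an edge is good with probability as close to $1$ as we wish. We take it strictly above the threshold needed for Peierls' argument at this range. The uniqueness events join the open paths of consecutive good edges.

**Proof of Theorem B.** For fixed $r,n$, the probability that an edge is good is continuous in $p$. Indeed, the events at $p$ and $p'$ agree unless one of finitely many $U_e$ lies between $p$ and $p'$. So good edges still percolate at some $p'<p$, and $\theta(p')>0$. Since $p_c\in(0,1)$ by [LSSST], this rules out $\theta(p_c)>0$.

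As a decreasing limit of continuous nondecreasing functions, $\theta$ is right-continuous. It is therefore continuous on $[0,p_c]$, and it is continuous on $(p_c,1)$ by [APSST]. ∎

**Proof of Proposition 11 for $d=2$.** By Peierls' argument, with probability tending to $1$ there is a circuit of good edges whose dilation by $4n$ surrounds the origin inside $\Lambda_{\lfloor7N/2\rfloor}\setminus\Lambda_{\lfloor5N/2\rfloor}$. The associated open paths form a closed walk that follows this circuit at bounded distance. For large $N$ the walk lies in $\Lambda_{4N}\setminus\Lambda_{2N}$ and winds around $\Lambda_{2N}$. Every path from $\Lambda_{2N}$ to $\partial\Lambda_{4N}$ meets it, so $\mathcal U(2N,4N)$ occurs. ∎

## 8. Proof of Theorem A

What remains is static renormalisation. Two vertices are *$*$-adjacent* if they are at sup distance $1$. For finite $A\subset\mathbb Z^d$, consider the vertices outside $A$ that are joined to infinity by a lattice path avoiding $A$. Let $\partial_{\rm ext}A$ consist of those adjacent to $A$, and $\partial^*_{\rm ext}A$ of those $*$-adjacent to $A$. We use two facts of Kesten and of Deuschel and Pisztora (see [T]):

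- If $A$ is connected, then $\partial_{\rm ext}A$ is $*$-connected.
- If $A$ is $*$-connected, then $\partial^*_{\rm ext}A$ is connected.

Every axis-parallel line meeting $A$ meets $\partial_{\rm ext}A$. Together with the Loomis–Whitney inequality, this gives, for connected $A$,
$$|\partial_{\rm ext}A|\ge\max\big(\operatorname{diam}A+1,\ |A|^{(d-1)/d}\big).\tag{17}$$

Put $B_v=\Lambda_N(Nv)$. Call $v\in\mathbb Z^d$ *good* if:

- $B_v$ is connected to the boundary of $\Lambda_{6N}(Nv)$;
- the translate of $\mathcal U(2N,4N)$ by $Nv$ occurs;
- no decreasing chain of length $N$ starts in $\Lambda_{6N}(Nv)$.

For good $v$, let $\mathcal K_v$ be the unique cluster of $\Lambda_{4N}(Nv)$ joining $\Lambda_{2N}(Nv)$ to the boundary. It meets $B_v$. If $v,w$ are adjacent and good, then a vertex of $B_v$ connected to the boundary of $\Lambda_{6N}(Nv)$ lies in both $\mathcal K_v$ and $\mathcal K_w$.

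Goodness depends only on the clocks in $\Lambda_{8N}(Nv)$. Its probability tends to $1$ as $N\to\infty$, by Proposition 11, (1) and $\theta(p)>0$.

There are at most $C^k$ $*$-connected sets of size $k$ containing a given vertex, and each has $ck$ vertices with independent states. If $A\ni0$ is connected and $|\partial_{\rm ext}A|=k$, then $\partial_{\rm ext}A\subset\Lambda_k$ by (17). We may therefore fix $N$ so large that, for every $k\ge1$, each of the following events has probability at most $e^{-k}$:

- **(a)** A given vertex lies in a $*$-connected set of at least $k$ bad vertices.
- **(b)** Some finite connected $A\ni0$ has $\partial_{\rm ext}A$ entirely bad and of size at least $k$.

We also take $N$ large enough that good vertices percolate in $\mathbb Z^2\times\{0\}^{d-2}$.

**Part 4.** The clusters $\mathcal K_v$ along an infinite good path in this plane form an infinite connected open set in $\mathbb Z^2\times[-4N,4N]^{d-2}$. By ergodicity, such a set exists almost surely.

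**Upper bounds in parts 1 and 2.** Suppose $C_0$ is finite and is contained in no translate of $\Lambda_{4N}$. The set $A=\{v:B_v\cap C_0\ne\varnothing\}$ is finite, connected and contains $0$.

Let $w\in\partial_{\rm ext}A$. Then $C_0$ meets $\Lambda_{2N}(Nw)$. If $w$ were good, $C_0$ would contain $\mathcal K_w$ and so meet $B_w$, a contradiction. Thus $\partial_{\rm ext}A$ is entirely bad.

We have $|A|\ge|C_0|/|\Lambda_N|$, and $\operatorname{diam}A\ge n/N-1$ if $0\leftrightarrow\partial\Lambda_n$. Both upper bounds follow from (17) and (b).

**Part 3.** Let $A$ be the union of $\Lambda_{\lfloor n/N\rfloor-1}$ and the good clusters meeting or adjacent to it. If $A$ is infinite, then $\Lambda_n\leftrightarrow\infty$. Otherwise $\partial_{\rm ext}A$ is entirely bad, which has probability at most $e^{-cn}$ by (17) and (b).

Next let $A'$ be the union of $\Lambda_{\lceil n/N\rceil}$ and the bad $*$-clusters meeting or $*$-adjacent to it. By (a), except with probability $e^{-cn}$, each of these clusters has fewer than $n/(2N)$ vertices. In that case $\partial^*_{\rm ext}A'$ is a connected set of good vertices $v$, and $\Lambda_{6N}(Nv)\subset\Lambda_{2n}$ for each of them when $n$ is large.

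Every open path from $\Lambda_n$ to $\partial\Lambda_{2n}$ meets $B_v$ for some $v\in\partial^*_{\rm ext}A'$, and hence meets $\mathcal K_v$. These clusters are all connected to each other in $\Lambda_{2n}$. So $\mathcal U(n,2n)$ occurs.

**Lower bound in part 2.** By part 3 and the ergodic theorem, for large $L$ the cluster of $0$ within $\Lambda_{2L}$ has at least $\theta(p)|\Lambda_L|/2$ vertices with probability at least $\theta(p)/2$. By (4), closing all edges that leave $\Lambda_{2L}$ reduces this probability by a factor of at most $e^{CL^{d-1}}$. Take $L$ of order $n^{1/d}$. ∎

## 9. Proof of Theorem D

Call $e$ an *attempt* if $U_e\le1/d$, and call $2dU_e\in[0,2]$ its *time*. Since $\kappa\ge3$, an attempt opens if it is among the three earliest attempts at both its endpoints. We show that such attempts percolate. We use a projection to $\mathbb Z^2$ as in [HL], and a branching random walk comparison in the style of [P].

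**The branching random walk.** A particle has a position in $\mathbb Z^2$ and a type $t\in[0,2]$. It samples a unit-rate Poisson process on $[0,2]$. If more than two points precede $t$, it has no children. Otherwise its children correspond to the two earliest points, or to all the points if there are fewer than two. A child's type is its point, and its displacement is an independent simple random walk step.

Put $f(t)=(1+t)e^{-t}$. A point $s$ gives a child exactly when at most one other point precedes $\max(s,t)$. The mean offspring kernel is therefore
$$f(\max(s,t))\,ds\ge f(t)f(s)\,ds.$$
So generation $k$ has expected size at least $f(2)\varrho^k$, where
$$\varrho=\int_0^2f(s)^2\,ds=\tfrac54-\tfrac{25}4e^{-4}>1.$$

For odd $k$, simple random walk is at a given neighbour of its starting point with probability at least $c/k$. Fix an odd $k$ such that a particle of any type has, on average, at least $6$ descendants of generation $k$ at each neighbouring site. This number of descendants is at most $2^k$.

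By Chebyshev's inequality we can fix $m\ge4(2k+1)^2$, and then $b$, with the following property. Start $m$ particles of arbitrary types at one site and run $k$ generations. With probability at least $0.9$, at most $b$ Poisson points are sampled, and at least $5m$ particles of generation $k$ are at a prescribed neighbouring site. None of $k,m,b$ depends on $d$.

**The embedding.** Let $\Phi(x)=\big(\sum_{i\le d/2}x_i,\ \sum_{i>d/2}x_i\big)$. A particle is now a vertex $x\in\mathbb Z^d$ with position $\Phi(x)$. Its type is the time of the attempt joining it to its parent. To *process* $x$, reveal its unrevealed edges one at a time, and apply the offspring rule to the new attempts.

Start with a stock of $5m$ distinct *roots* in $\Phi^{-1}(0)$, all of type $0$, and declare $0\in\mathbb Z^2$ reached. Call a vertex *touched* if it is a root or an endpoint of a revealed attempt.

Successively test untested edges $vw$ of $\mathbb Z^2$ with $v$ reached and $w$ not reached. A test takes $m$ particles from the stock of $v$ and runs $k$ generations. It aborts at once in either of two cases:

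- it has revealed more than $b$ attempts;
- a new attempt leads to an already touched vertex, in which case any stocked particle at that vertex is discarded.

The test succeeds if it does not abort and produces at least $5m$ particles of generation $k$ at position $w$. Then $5m$ of these form the stock of $w$, which becomes reached.

Each test discards at most one particle, at a position within distance $k$ of its starting site. A stock thus loses at most $4(2k+1)^2\le m$ particles in this way, and suffices for four tests.

Each vertex has at most $B=4(2k+3)^2(b+1)+5m$ touched neighbours. So when a particle is processed, at most $B$ of its edges have been revealed, and none of these is an attempt except its parent edge. The times and projected directions of its new attempts are therefore within total variation $O(1/d)$ of the Poisson rule. The chance of a new attempt to a touched vertex is at most $B/d$.

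A test processes at most $m2^k$ particles. For large $d$ it therefore succeeds with conditional probability at least $0.8$, whatever the history. This exceeds the bond percolation threshold $1/2$ of $\mathbb Z^2$, so infinitely many tests succeed with positive probability.

If a non-root particle has children, its parent edge is among the three earliest attempts at both endpoints, and so is open. Hence, with positive probability, infinitely many vertices are joined to the finite set of roots. This proves $\theta(1/d)>0$. ∎
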